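\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Kaplansky's problem on local group algebras and non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S34, 20C07, Secondary 16N20, 20F50, 43A07}
\keywords{Group algebra, Jacobson radical, semilocal ring, amenability, Golod-Shafarevich group}

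\begin{abstract}
An old problem of Kaplansky asks whether a group whose group algebra is local must be locally finite. We settle it for non-amenable groups, in a stronger form: a group ring of a non-amenable group is never semilocal, whatever the nonzero coefficient ring. This rules out all Golod-Shafarevich groups and all infinite groups with property $(T)$ as counterexamples.

By a different method we obtain the same conclusion for groups having an infinite Schreier graph with spheres of bounded size. Over fields which are not algebraic over their prime field, we also obtain it for groups having an infinite hyperbolic Schreier graph. For arbitrary amenable groups the problem remains open.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Let $K$ be a field and $G$ a group. We denote by $J(KG)$ the Jacobson radical of the group algebra $KG$ and by $\omega(KG)$ its augmentation ideal. If $K$ has characteristic $p$ and $G$ is a locally finite $p$-group, then $J(KG)=\omega(KG)$. Equivalently, the ring $KG$ is local, or the only irreducible representation of $G$ over $K$ is the trivial one. The question whether the converse holds is usually attributed to Kaplansky (see \cite{Pa} for background).

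\begin{Question}\label{kap}
Suppose that $J(KG)=\omega(KG)$. Must $G$ be locally finite?
\end{Question}

If $KG$ is local and $G\neq\{1\}$, then $K$ has characteristic $p>0$ and $G$ is a $p$-group (see \cite[Theorem~1]{Re}). Thus Question~\ref{kap} is about infinite finitely generated $p$-groups, the first of which were built by Golod \cite{Go}. One can ask the same question under the weaker hypothesis that $KG$ is {\it semilocal}, that is, $KG/J(KG)$ is Artinian. In characteristic zero Lawrence and Woods \cite{LW} proved that this forces $G$ to be finite.

In characteristic $p$ there are two kinds of earlier results. An argument of Lichtman \cite{Li} shows that a finitely generated counterexample to Question~\ref{kap} has an infinite residually finite quotient. This disposes of Tarski monsters, for instance. Among residually finite $p$-groups, some particular self-similar groups have been analyzed: Sidki \cite{Si} found an infinite-dimensional primitive quotient of the modular group algebra of the Gupta-Sidki $3$-group, and Bartholdi \cite{Ba1} studied the analogous quotient for the first Grigorchuk group.

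Neither approach applies to groups produced by the Golod-Shafarevich method. These are natural candidates for a counterexample, since the same method produces nil algebras. In fact, a remark in \cite{Re} asserts without proof that the group algebra of one of Golod's groups is local.

\subsection{Non-amenable groups}
Our main result shows that no non-amenable group can be a counterexample.

\begin{Theorem}\label{main}
Let $G$ be a non-amenable group and $R$ a nonzero ring. Then the group ring $RG$ is not semilocal. In particular, $J(KG)\neq\omega(KG)$ for every field $K$.
\end{Theorem}

\begin{Corollary}\label{cor:GS}
Let $G$ be an infinite group with property $(T)$, or a finitely generated Golod-Shafarevich group, or more generally a group of positive weighted deficiency. Then $RG$ is not semilocal for any nonzero ring $R$.
\end{Corollary}

\begin{Corollary}\label{cor:irr}
A non-amenable $p$-group has an infinite-dimensional irreducible representation over every field of characteristic $p$.
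\end{Corollary}

Corollary~\ref{cor:GS} also covers the finitely presented residually finite $2$-group announced in \cite{OAI}. That group has finite index in a Steinberg group $\mathrm{St}_{12}$ over a finitely generated ring, so it has $(T)$ by \cite{EJ1}.

To prove Theorem~\ref{main} we pass from $KG$ to matrices over it. We construct a square matrix $Y$ over $KG$ which at least triples the number of nonzero coefficients of every vector. In $f(Y)v$, where $f$ is a non-constant polynomial, the term of highest degree then outweighs all the others, so $f(Y)$ is not invertible. This cannot happen over a semilocal ring.

The closest earlier work is Bartholdi's paper \cite{Ba2}, where non-amenability is used to construct an injective $KG$-linear map $(KG)^{n}\to (KG)^{n'}$ with $n'<n$. From it we take the idea that on a non-amenable group one can arrange for many coefficients of the output to depend on a single point of the support of the input. The matrix in \cite{Ba2} fails to be invertible already modulo $\omega(KG)$, so it does not by itself bear on Question~\ref{kap}. Our counting is the unique neighbor argument from the theory of expander codes \cite{SS}.

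\subsection{Groups with thin Schreier graphs}
Matrices $Y$ as above do not exist over amenable groups. We can nevertheless treat many amenable groups, using a geometric condition of the opposite kind.

Let $G$ be generated by a finite symmetric set $S$ and act transitively on a set $X$. The {\it Schreier graph} of this action has vertex set $X$ and an edge from $x$ to $sx$ for all $x\in X$ and $s\in S$. We denote its metric by $d$.

\begin{Definition} Let $X$ be an infinite Schreier graph.
\begin{itemize}
\item[(a)] We say that $X$ has {\it bounded spheres} if the spheres about some vertex have bounded cardinality.
\item[(b)] Given $x,y\in X$ with $d(x,y)=n$, the {\it layers} of the pair $(x,y)$ are the sets
$$I_j=\{z\in X: d(x,z)=j,\ d(z,y)=n-j\},\qquad 0\le j\le n.$$
We say that $X$ has {\it thin intervals} if for some $w$ there exist pairs $(x,y)$, with $d(x,y)$ arbitrarily large, all of whose layers have at most $w$ elements.
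\end{itemize}
\end{Definition}

\begin{Theorem}\label{spheres}
Let $G$ be a finitely generated group which has an infinite Schreier graph with bounded spheres. Then $RG$ is not semilocal for any nonzero ring $R$.
\end{Theorem}

\begin{Theorem}\label{intervals}
Let $G$ be a finitely generated group which has an infinite Schreier graph with thin intervals. Let $K$ be a field which is not algebraic over its prime field. Then $KG$ is not semilocal.
\end{Theorem}

No self-similarity is assumed here. Theorem~\ref{spheres} applies whenever a Schreier graph is a ray or a line up to loops and multiple edges. This is the case for the whole uncountable family of Grigorchuk groups and for many other torsion groups of intermediate growth (see \cite{BNZ}). Theorem~\ref{intervals} applies to every infinite Gromov hyperbolic Schreier graph, since in such a graph the layers have bounded diameter. Examples are the tree-like Schreier graphs of spinal groups described in \cite{NP}.

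Our proofs also give information on two related questions. A theorem of Herstein says that in characteristic zero $KG$ is algebraic only if $G$ is locally finite (see \cite{Pa}), and one may ask if the same holds in characteristic $p$. Salo and T\"orm\"a \cite[Question~17]{ST} asked which groups carry linear cellular automata of infinite order. A matrix over $\Fp G$ which is transcendental over $\Fp$ defines such an automaton.

\begin{Corollary}\label{cor:alg}
Let $G$ satisfy the hypothesis of Theorem~\ref{main}, \ref{spheres} or \ref{intervals}. Then for every field $K$ some square matrix over $KG$ is transcendental over $K$. If $K$ is uncountable, then $KG$ itself is not algebraic.
\end{Corollary}

\subsection{What remains open}
We do not answer Question~\ref{kap} in full. Our results reduce it to just-infinite residually finite amenable $p$-groups which have no infinite Schreier graph with bounded spheres (Proposition~\ref{reduction}).

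\subsection{Organization}
In Section~2 we reduce all three theorems to the construction of a single matrix. Section~3 contains this construction for non-amenable groups, and Section~4 contains it for groups with thin Schreier graphs. The results stated above are deduced in Section~5.

\subsection{Glossary of notation}
\begin{itemize}
\item[$-$] $k$, $\kbar$. A prime field and its algebraic closure.
\item[$-$] $M_m(\Lambda)$. The ring of $m\times m$ matrices over a ring $\Lambda$. All rings have $1$.
\item[$-$] $\wt(v)$, $\supp(v)$. The weight and the support of a vector; see \S~3.1.
\item[$-$] $r(B)$. The generic rank of a matrix $B$ over a free algebra; see \S~4.1.
\item[$-$] $t_A(a,b)$, $\tau(a,b)$. The transmission across a segment $[a,b]$ and its generic value; see \S~4.3.
\end{itemize}

\section{Preliminaries}

In this section we describe the obstruction to semilocality that will be used throughout. The arguments are elementary.

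\begin{Definition}
A matrix $Y\in M_m(KG)$ has {\it infinite spectrum} if $f(Y)$ is not invertible in $M_m(KG)$ for infinitely many monic irreducible polynomials $f\in K[t]$.
\end{Definition}

A matrix with infinite spectrum is transcendental over $K$. Indeed, if $g(Y)=0$ with $g\ne 0$, then $f(Y)$ is invertible for all $f$ coprime to $g$.

\begin{Lemma}\label{descent}
Let $H$ be a subgroup of $G$ and $Q$ a nonzero $K$-algebra. If a matrix in $M_m(KH)$ is invertible in $M_m(QG)$, then it is invertible in $M_m(KH)$.
\end{Lemma}
\begin{proof}
Choose a $K$-linear map $\theta:Q\to K$ with $\theta(1)=1$. The map $\sum_{g\in G} q_g g\mapsto\sum_{g\in H}\theta(q_g)g$ is a homomorphism of $KH$-bimodules $QG\to KH$ fixing $1$. Applying it to the entries of the inverse, we get an inverse over $KH$.
\end{proof}

\begin{Proposition}\label{obstruction}
\begin{itemize}
\item[(a)] If some square matrix over $KG$ has infinite spectrum, then $QG$ is not semilocal for any nonzero $K$-algebra $Q$.
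\item[(b)] If for every prime field $k$ some square matrix over $kG$ has infinite spectrum, then $RG$ is not semilocal for any nonzero ring $R$.
\end{itemize}
\end{Proposition}
\begin{proof}
(a) Let $Y\in M_m(KG)$ have infinite spectrum, and suppose that $QG$ is semilocal. Then $\Lambda=M_m(QG)/J(M_m(QG))\cong M_m(QG/J(QG))$ is Artinian. Let $y$ be the image of $Y$ in $\Lambda$.

An element is invertible if and only if it is invertible modulo the Jacobson radical. So by Lemma~\ref{descent} there are infinitely many monic irreducible $f$ for which $f(y)$ is not invertible. For each of them the right ideal $N_f=\{a\in\Lambda: f(y)a=0\}$ is nonzero, because $\Lambda$ has finite length. The polynomials $f$ are pairwise coprime, so the sum of the $N_f$ is direct. This is impossible in an Artinian ring.

(b) Let $Q$ be a simple quotient of $R$. It is an algebra over some prime field, so $QG$ is not semilocal by (a). Since $QG$ is a quotient of $RG$, neither is $RG$.
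\end{proof}

The next lemma gives two ways to obtain matrices with infinite spectrum. Part (b) is a form of a well-known argument of Amitsur \cite{Am}.

\begin{Lemma}\label{scalars}
Let $k$ be a prime field and $Y\in M_m(\kbar G)$.
\begin{itemize}
\item[(a)] If $Y-\lambda$ is not invertible for infinitely many $\lambda\in\kbar$, then some square matrix over $kG$ has infinite spectrum.
\item[(b)] If $Y$ is transcendental, then some square matrix over $kG$ is transcendental. The latter has infinite spectrum over every field $K\supset k$ which is not algebraic over $k$.
\end{itemize}
\end{Lemma}
\begin{proof}
The entries of $Y$ lie in $EG$ for a Galois extension $E/k$ of some finite degree $n$. The regular representation $E\to M_n(k)$ turns $Y$ into a matrix $Y'\in M_{mn}(kG)$. Over $\kbar$ the matrix $Y'$ is conjugate to the block diagonal matrix formed by the Galois conjugates of $Y$.

(a) Suppose that $Y-\lambda$ is not invertible, and let $f$ be the minimal polynomial of $\lambda$ over $k$. Then $f(Y)$ is a product of commuting factors one of which is $Y-\lambda$. Hence $f(Y)$ and $f(Y')$ are not invertible. Infinitely many $f$ arise in this way.

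(b) Clearly $Y'$ is transcendental. Let $\xi\in K$ be transcendental over $k$, and suppose that $Y'-\xi$ is invertible over $KG$. By Lemma~\ref{descent} it is invertible over $k(\xi)G$. Clearing denominators, we obtain
$$(Y'-\xi)\sum_i Z_i\xi^i=g(\xi),$$
where $Z_i\in M_{mn}(kG)$ and $g=\sum g_it^i$ is a nonzero polynomial over $k$. Thus $g_i=Y'Z_i-Z_{i-1}$, with $Z_{-1}=0$. The sum $g(Y')=\sum (Y')^ig_i$ then telescopes to zero, a contradiction. Since there are infinitely many choices of $\xi$, the spectrum is infinite.
\end{proof}

\section{Key step}

\subsection{Expanding matrices}
We regard $(KG)^m$ as the space of columns, on which $M_m(KG)$ acts from the left. Each $v\in (KG)^m$ is uniquely a finite sum $v=\sum_{z\in G}v_z z$ with $v_z\in K^m$. For $a\in K^m$ let $\wt(a)$ be the number of nonzero coordinates of $a$. We put
$$\supp(v)=\{z\in G: v_z\neq 0\}\quad\mbox{and}\quad \wt(v)=\sum_{z\in G}\wt(v_z).$$
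The function $\wt$ is subadditive, and $\wt(v)\le m\,|\supp(v)|$.

\begin{Definition}
A matrix $Y\in M_m(KG)$ is {\it expanding} if $\wt(Yv)\ge 3\wt(v)$ for all $v\in (KG)^m$.
\end{Definition}

\begin{Lemma}\label{exp_spec}
If $Y$ is expanding, then $f(Y)$ is not invertible for any non-constant $f\in K[t]$. In particular, $Y$ has infinite spectrum.
\end{Lemma}
\begin{proof}
Let $n=\deg f$ and $v\neq0$. Since $\wt(Y^{n-i}v)\le 3^{-i}\wt(Y^nv)$, we have
$$\wt(f(Y)v)\ge\wt(Y^nv)-\sum_{i=1}^{n}\wt(Y^{n-i}v)\ge\frac12\wt(Y^nv)\ge\frac32.$$
Hence the image of $f(Y)$ contains no vector of weight $1$.
\end{proof}

\begin{Theorem}\label{key}
Let $K$ be a field. A group $G$ is non-amenable if and only if there exists an expanding matrix over $KG$.
\end{Theorem}

The matrix will act in three stages. It first encodes each $v_z$ by an error-correcting code of length $24m$, which increases the weight. It then moves the $24m$ coordinates to different places in the group. Finally it adds them up in batches of $24$, so as to return to $K^m$. Non-amenability ensures that little cancellation occurs in the last stage.

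\subsection{Two lemmas}
The first lemma is a case of the Gilbert-Varshamov bound.

\begin{Lemma}\label{code}
For every field $K$ and every $m\ge1$ there exist $C_1,\ldots,C_{24}\in M_m(K)$ such that $\sum_{i}\wt(C_ia)>4m$ for all nonzero $a\in K^m$.
\end{Lemma}
\begin{proof}
First let $K=\Fp$, and choose the $C_i$ independently and uniformly at random. For fixed $a\neq0$ the vector $(C_1a,\ldots,C_{24}a)$ is uniformly distributed in $\Fp^{24m}$. The number of vectors of weight at most $4m$ in this space does not exceed $\binom{24m}{4m}p^{4m}\le (6e)^{4m}p^{4m}$. So the probability that the inequality fails for some $a$ is at most
$$p^m\cdot(6e)^{4m}p^{4m}\cdot p^{-24m}\le\left(17^4/2^{19}\right)^m<1.$$

If $K=\mathbb Q$, lift to $\mathbb Z$ the matrices found for $\mathbb F_2$. A nonzero rational vector is proportional to an integer vector which is nonzero mod $2$, and reduction mod $2$ does not increase weights.

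For an arbitrary $K$ use the matrices found for its prime field $k$. Write $a=\sum\beta_l a_l$, where $a_l\in k^m$ and the scalars $\beta_l\in K$ are linearly independent over $k$. Then $\wt(C_ia)\ge\wt(C_ia_l)$ for all $i$ and $l$.
\end{proof}

\begin{Lemma}\label{spread}
Let $G$ be non-amenable and $\delta>0$. There exist $m\geq 1$ and elements $g_{ij}\in G$, $1\le i\le24$, $1\le j\le m$, such that for every finite $Z\subset G$ and all $i\ne i'$ we have
$$\sum_{j=1}^m|g_{ij}Z\cap g_{i'j}Z|\le\delta m|Z|.$$
\end{Lemma}
\begin{proof}
Let $\pi$ be the left regular representation of $G$ on $\ell^2(G)$. By Kesten's theorem \cite{Ke} there is a finite symmetric set $S\subset G$ such that the operator $\frac1{|S|}\sum_{s\in S}\pi(s)$ has norm less than $1$. Expanding a high power of it, we obtain $h_1,\ldots,h_n\in G$, not necessarily distinct, such that $P=\frac1n\sum_{l}\pi(h_l)$ satisfies $\|P\|^2\le\delta$.

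Let $m=n^{24}$. Identify the indices $j$ with the tuples $(j_1,\ldots,j_{24})\in\{1,\ldots,n\}^{24}$, and set $g_{ij}=h_{j_i}$. If $i\neq i'$, the pair $(j_i,j_{i'})$ takes each value equally often. Hence
$$\frac1m\sum_{j}|g_{ij}Z\cap g_{i'j}Z|=\frac1{n^2}\sum_{l,l'}|h_lZ\cap h_{l'}Z|=\|P\mathbf 1_Z\|^2\le\delta|Z|.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{key}}
Suppose that $G$ is non-amenable. Take $m$ and $g_{ij}$ from Lemma~\ref{spread} with $\delta=24^{-2}$, and then take $C_1,\ldots,C_{24}$ from Lemma~\ref{code}. We claim that the matrix
$$Y=\sum_{i=1}^{24}\diag(g_{i1},\ldots,g_{im})\,C_i$$
is expanding.

Let $v\in(KG)^m$ and $Z=\supp(v)$. The $j$th entry of $Yv$ is
\begin{equation}\label{entry}
\sum_{i=1}^{24}\sum_{z\in Z}(C_iv_z)_j\; g_{ij}z.
\end{equation}
Let $T$ be the set of triples $(i,j,z)$ with $z\in Z$ and $(C_iv_z)_j\ne0$. By Lemma~\ref{code} we have $|T|\ge4m|Z|$.

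Call a triple $(i,j,z)\in T$ {\it bad} if $g_{ij}z\in g_{i'j}Z$ for some $i'\neq i$, and {\it good} otherwise. The number of bad triples is at most
$$\sum_{i\ne i'}\sum_{j=1}^m|g_{ij}Z\cap g_{i'j}Z|\le 24^2\delta m|Z|=m|Z|.$$

Let $(i,j,z)$ be good. If $g_{i'j}z'=g_{ij}z$ with $z'\in Z$, then $i'=i$ and hence $z'=z$. So the group element $g_{ij}z$ occurs exactly once in \eqref{entry}, and its coefficient is nonzero. For the same reason, distinct good triples yield distinct coefficients of $Yv$. Therefore
$$\wt(Yv)\ge 4m|Z|-m|Z|=3m|Z|\ge3\wt(v).$$

Conversely, suppose that $G$ is amenable and $Y\in M_m(KG)$. Let $S$ be a finite set containing the supports of the entries of $Y$, and choose a nonempty finite $F\subset G$ with $|SF|\le2|F|$. If $v$ is supported on $F$ and has weight $m|F|$, then $\wt(Yv)\le m|SF|\le2\wt(v)$. Thus $Y$ is not expanding. \qed

\section{Generic matrices on thin Schreier graphs}

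Throughout this section $k$ is a prime field and $G$ is generated by a finite symmetric set $S$ with $1\in S$. To each tuple $A=(A_s)\in M_m(\kbar)^S$ we associate the matrix
$$Y_A=\sum_{s\in S}A_s\,s\in M_m(\kbar G).$$
On any given finite piece of a Schreier graph, $Y_A$ behaves as we wish when $m$ is large and $A$ is generic. The difficulty is to make one tuple work for infinitely many pieces. We will show that in a thin graph it is enough to control finitely many of them.

\subsection{Generic ranks}
Let $\Phi=k\langle x_s: s\in S\rangle$ be the free associative algebra. If $B$ is a matrix over $\Phi$, we denote by $B(A)$ the block matrix obtained by substituting $A_s$ for $x_s$.

\begin{Definition}
Let $r_m(B)$ be the maximum of $\frac1m\rk B(A)$ over all $A\in M_m(\kbar)^S$. The {\it generic rank} of $B$ is $r(B)=\sup_m r_m(B)$.
\end{Definition}

Clearly $r(BB')\le\min\{r(B),r(B')\}$. The next lemma is known. The integrality of $r_m(B)$ is the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}.

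\begin{Lemma}\label{generic}
\begin{itemize}
\item[(a)] The number $r(B)$ is an integer, and $r(B)\ge1$ if $B\ne0$.
\item[(b)] Let $\mathcal B$ be a finite set of matrices over $\Phi$. For infinitely many $m$ there is a nonempty Zariski open set $U\subseteq M_m(\kbar)^S$ such that $\rk B(A)=m\,r(B)$ for all $A\in U$ and $B\in\mathcal B$.
\end{itemize}
\end{Lemma}
\begin{proof}
The number $m\,r_m(B)$ is the rank of $B$ evaluated at $m\times m$ matrices whose entries are independent variables. By a theorem of Amitsur (see \cite[\S~3.2]{Ro}) these matrices lie in a division subalgebra $D$ of the matrix algebra over the field of rational functions. Row and column operations over $D$ bring the evaluated matrix to diagonal form with entries $0$ and $1$. So $r_m(B)$ is an integer.

These integers are bounded by the size of $B$, and block diagonal substitutions show that $r_m(B)\le r_{m'}(B)$ if $m$ divides $m'$. Hence $r_m(B)=r(B)$ for all sufficiently divisible $m$. Maximal rank is an open condition and $M_m(\kbar)^S$ is irreducible, which gives (b).

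Finally, a nonzero element of $\Phi$ of degree less than $2m$ is not an identity of $M_m(\kbar)$. So $r(B)>0$ for $B\neq0$.
\end{proof}

\subsection{Thin intervals}

\begin{Proposition}\label{prop:int}
Suppose that $G$ has an infinite Schreier graph $X$ with thin intervals. Then $Y_A$ is transcendental for some $m$ and some $A\in M_m(\kbar)^S$.
\end{Proposition}
\begin{proof}
Fix $w$ as in the definition, and consider only pairs $(x,y)$ whose layers $I_0,\ldots,I_n$ have at most $w$ elements. Number the elements of each layer. For $1\le j\le n$ let $P_j$ be the $I_j\times I_{j-1}$ matrix over $\Phi$ whose $(z',z)$ entry is the sum of all $x_s$ with $sz=z'$. As $(x,y)$ and $j$ vary, only finitely many matrices $P_j$ occur.

By a {\it transfer matrix of length $b-a$} we mean a product $P_bP_{b-1}\cdots P_{a+1}$, with $0\le a<b\le n$, coming from one such pair.

\smallskip
{\it Step 1: Choosing $A$.}
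The only entry of $P_n\cdots P_1$ is the sum of the words labelling the geodesics from $x$ to $y$. These words are distinct, so this entry is nonzero. By Lemma~\ref{generic}(a) there are arbitrarily long transfer matrices of generic rank at least $1$.

Let $\rho$, $1\le\rho\le w$, be the largest integer such that there are arbitrarily long transfer matrices of generic rank at least $\rho$. Choose $\ell\geq 1$ such that all transfer matrices of length at least $\ell$ have generic rank at most $\rho$. There are finitely many transfer matrices of lengths $\ell$ and $2\ell$. Apply Lemma~\ref{generic}(b) to them, and take $A\in U$.

\smallskip
{\it Step 2: Long products do not vanish at $A$.}
Let $N\ge2$. Shortening a longer transfer matrix if necessary, we find one of length $N\ell$ and generic rank at least $\rho$. Write it as $B=B_N\cdots B_1$, where each $B_i$ has length $\ell$. Then all $B_i$ and all $B_{i+1}B_i$ have generic rank exactly $\rho$, so
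$$\rk B_{i+1}(A)B_i(A)=\rk B_{i+1}(A)=m\rho.$$
Thus $B_{i+1}(A)$ maps the image of $B_i(A)$ onto the image of $B_{i+1}(A)$. By induction $B(A)$ has the same image as $B_N(A)$. In particular, $B(A)\ne0$.

\smallskip
{\it Step 3: Conclusion.}
Write $B=P_b\cdots P_{a+1}$, and choose $z\in I_a$ and $z'\in I_b$ such that the $(z',z)$ block of $B(A)$ is nonzero. Let $Y_A$ act on $\kbar^{\,m}\otimes\kbar[X]$. The $(z',z)$ block of $Y_A^i$ is the sum of the products $A_{s_i}\cdots A_{s_1}$ over all words with $s_i\cdots s_1z=z'$.

Since $d(z,z')\ge b-a$, this block is zero for $i<b-a$. A path of length $b-a$ from $z$ to $z'$ extends to a geodesic from $x$ to $y$, so it runs through the layers $I_a,\ldots,I_b$. Hence for $i=b-a=N\ell$ the block equals the corresponding block of $B(A)$.

It follows that $Y_A^{N\ell}$ is not a linear combination of lower powers of $Y_A$. As $N$ is arbitrary, $Y_A$ is transcendental.
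\end{proof}

\subsection{Bounded spheres}
Over a finite field Lemma~\ref{scalars}(b) gives no information about invertibility. Here we have to account for all paths, not only geodesics, so we replace transfer matrices by spaces of solutions.

\begin{Proposition}\label{prop:sph}
Suppose that $G$ has an infinite Schreier graph $X$ with bounded spheres. Then there exist $m$ and a nonempty Zariski open set $U\subseteq M_m(\kbar)^S$ such that $Y_A$ is not invertible for any $A\in U$.
\end{Proposition}

We first set up the notation. Let $L_0,L_1,\ldots$ be the spheres about the chosen vertex. They are nonempty and have at most $w$ elements each, for some $w$. Put $L_{-1}=\emptyset$ and $E_j=L_j\cup L_{j+1}$.

Fix $A\in M_m(\kbar)^S$ and let $V=\kbar^{\,m}$. The ring $M_m(\kbar G)$ acts on the functions $\phi:X\to V$, and
$$(Y_A\phi)(z)=\sum_{s\in S}A_s\,\phi(s^{-1}z).$$
For $z\in L_j$ this value depends only on the restriction of $\phi$ to $L_{j-1}\cup L_j\cup L_{j+1}$.

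For integers $0\le a<b$ let $\Sol(a,b)$ be the space of functions $\phi:L_a\cup\ldots\cup L_{b+1}\to V$ such that $Y_A\phi$ vanishes on $L_{a+1}\cup\ldots\cup L_b$. Let $\Sol^-(a,b)$ and $\Sol^+(a,b)$ be its subspaces consisting of the functions which vanish on $E_a$ and on $E_b$, respectively.

\begin{Definition}
The {\it transmission} across the segment $[a,b]$ is the number
$$t_A(a,b)=\dim\,\Sol(a,b)\big/\big(\Sol^-(a,b)+\Sol^+(a,b)\big).$$
\end{Definition}

\begin{Lemma}\label{bars}
\begin{itemize}
\item[(a)] If $[a',b']\subseteq[a,b]$, then $t_A(a,b)\le t_A(a',b')\le 2wm$.
\item[(b)] Let $a_0<a_1<\ldots<a_N$ with $N\geq 2$. If all the numbers $t_A(a_i,a_{i+1})$ and $t_A(a_i,a_{i+2})$ are equal to $c$, then $t_A(a_0,a_N)=c$.
\item[(c)] If $Y_A$ is invertible, then $t_A(a,b)=0$ whenever $b-a$ is sufficiently large.
\end{itemize}
\end{Lemma}
\begin{proof}
Consider the diagram of restriction maps
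$$V^{E_a}\leftarrow\Sol(a,a+1)\to V^{E_{a+1}}\leftarrow\cdots\leftarrow\Sol(b-1,b)\to V^{E_b}.$$
For $[a',b']\subseteq[a,b]$, the space $\Sol(a',b')$ is the space of compatible families of vectors in the part of the diagram from $V^{E_{a'}}$ to $V^{E_{b'}}$. The subspaces $\Sol^-(a',b')$ and $\Sol^+(a',b')$ consist of the families which vanish at the left and at the right end. In these terms transmission makes sense for any diagram of this shape, and it is additive on direct sums.

The diagram is a representation of a quiver of type $A$. By Gabriel's theorem \cite{Ga} it is a direct sum of interval representations. Such a representation has a one-dimensional space at each vertex of some interval, identity maps between these spaces, and zeros elsewhere.

If the interval contains the entire part from $V^{E_{a'}}$ to $V^{E_{b'}}$, we say that the summand {\it covers} $[a',b']$. In this case its transmission across $[a',b']$ is $1$. Otherwise the summand is zero at one of the two ends, and its transmission is $0$. Thus $t_A(a',b')$ is the number of summands which cover $[a',b']$. Since $\dim V^{E_{a'}}\le 2wm$, this proves (a).

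For (b) take $[a,b]=[a_0,a_N]$, and let $\mathcal S_i$ be the set of summands covering $[a_i,a_{i+1}]$. The hypothesis says that $|\mathcal S_i|=|\mathcal S_{i+1}|=|\mathcal S_i\cap\mathcal S_{i+1}|=c$. So all the sets $\mathcal S_i$ coincide, and exactly $c$ summands cover $[a_0,a_N]$.

(c) Suppose that the entries of $Y_A^{-1}$ are supported on words of length at most $q$. Take $\phi\in\Sol(a,b)$ and extend it by zero to $X$. Then $Y_A\phi$ is supported on $L_{a-1}\cup L_a\cup L_{b+1}\cup L_{b+2}$. Hence $\phi=Y_A^{-1}(Y_A\phi)$ vanishes on $L_j$ for $a+q<j\le b-q$.

If $b-a\ge 2q+2$, then $\phi$ vanishes on $E_j$ for some $a<j<b$. The part of $\phi$ lying beyond $E_j$ belongs to $\Sol^-(a,b)$, and the remaining part belongs to $\Sol^+(a,b)$.
\end{proof}

Next we define the generic value of the transmission. Dropping $(a,b)$ from the notation, we have
\begin{equation}\label{four}
t_A=\dim\Sol-\dim\Sol^--\dim\Sol^++\dim(\Sol^-\cap\Sol^+).
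\end{equation}
The space $\Sol$ is the kernel of $B(A)$, where $B$ is the matrix over $\Phi$ with rows indexed by $L_{a+1}\cup\ldots\cup L_b$ and columns indexed by $L_a\cup\ldots\cup L_{b+1}$, whose $(z',z)$ entry is the sum of all $x_s$ with $sz=z'$. The other three spaces in \eqref{four} are the kernels obtained after deleting from $B$ the columns in $E_a$, in $E_b$, or in both. We call these four matrices over $\Phi$ the {\it matrices of the segment} $[a,b]$. Segments of a given length have only finitely many matrices in total, once the elements of each sphere are numbered.

Define the integer $\tau(a,b)$ by replacing each dimension in \eqref{four} with the number of columns of the corresponding matrix minus its generic rank. If $m$ and $U$ are given by Lemma~\ref{generic}(b) for a set containing the matrices of $[a,b]$, then
\begin{equation}\label{tau}
t_A(a,b)=m\,\tau(a,b)\quad\mbox{for all }A\in U.
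\end{equation}
Applying this to two segments at once, we see from Lemma~\ref{bars}(a) that $\tau\le2w$ and that $\tau$ does not increase when a segment is enlarged.

\begin{Lemma}\label{positive}
We have $\tau(a,b)\ge1$ for all $0\le a<b$.
\end{Lemma}
\begin{proof}
Choose $m>b-a$ and $U$ such that \eqref{tau} holds. It is enough to show that $t_A(a,b)>0$ for all $A$ in some nonempty open set, since such a set meets $U$.

Take $z'\in L_b$, and let $z\in L_a$ lie on a geodesic from the chosen vertex to $z'$. Let $g\in\Phi$ be the sum of the words labelling the geodesics from $z$ to $z'$. It is nonzero and has degree $b-a$.

Put $\Omega=L_{a+1}\cup\ldots\cup L_b$. If the values of $\phi$ on $L_a$ and $L_{b+1}$ are prescribed, then the condition $\phi\in\Sol(a,b)$ is a square linear system for the values on $\Omega$. Its matrix is the identity when $A_1=1$ and $A_s=0$ for $s\neq1$. So the system is nonsingular for all $A$ in a nonempty open set $U_1$.

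For $A\in U_1$ and $v\in V$ let $\phi_v$ be the solution which equals $v$ at $z$ and vanishes on the rest of $L_a\cup L_{b+1}$. Then $\phi_v(z')=\Gamma(A)v$, where the entries of the matrix $\Gamma(A)$ are regular functions on $U_1$.

We claim that $\Gamma$ is not identically zero. Choose a tuple $C\in M_m(\kbar)^S$ with $g(C)\ne0$, and put $A_1=1$ and $A_s=-\epsilon C_s$ for $s\ne1$, where $\epsilon$ is a variable. The equations become
$$\phi(y)=\epsilon\sum_{s\neq1}C_s\,\phi(s^{-1}y),\qquad y\in\Omega.$$
We solve them by iteration in power series in $\epsilon$. All geodesics from $z$ to $z'$ lie in $\Omega$ apart from their first vertex, so
$$\Gamma(A)=\epsilon^{b-a}g(C)+O(\epsilon^{b-a+1}).$$
This proves the claim.

Now take any $A\in U_1$ with $\Gamma(A)\ne0$, and choose $v$ with $\phi_v(z')\neq0$. Suppose that $\phi_v=\phi^-+\phi^+$ with $\phi^\pm\in\Sol^\pm(a,b)$. Then $\phi^+$ agrees with $\phi_v$ on $L_a$, and both vanish on $L_{b+1}$. By uniqueness $\phi^+=\phi_v$. This is impossible because $\phi^+$ vanishes at $z'\in E_b$. Hence $t_A(a,b)>0$.
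\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sph}]
Let $\rho$ be the largest integer such that there are arbitrarily long segments with $\tau\ge\rho$. By Lemma~\ref{positive} we have $\rho\ge1$. Choose $\ell\geq 1$ such that $\tau\le\rho$ on all segments of length at least $\ell$. Let $m$ and $U$ be given by Lemma~\ref{generic}(b) for the finitely many matrices of the segments of lengths $\ell$ and $2\ell$, and let $A\in U$.

For every $N\ge2$ there is a segment $[a,a+N\ell]$ with $\tau\geq\rho$. All of its subsegments of lengths $\ell$ and $2\ell$ have $\tau=\rho$, so by \eqref{tau} the transmission across each of them is $m\rho$. By Lemma~\ref{bars}(b) we get $t_A(a,a+N\ell)=m\rho>0$. Since $N$ is arbitrary, $Y_A$ is not invertible by Lemma~\ref{bars}(c).
\end{proof}

\section{Proofs of the main results}

\subsection{Semilocal group rings}

\begin{proof}[Proof of Theorem~\ref{main}]
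By Theorem~\ref{key} and Lemma~\ref{exp_spec}, for every prime field $k$ there is a matrix over $kG$ with infinite spectrum. Now apply Proposition~\ref{obstruction}(b). The last assertion follows since $KG/\omega(KG)\cong K$ is Artinian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spheres}]
Let $k$ be a prime field, let $U$ be as in Proposition~\ref{prop:sph}, and take $A\in U$. For all but finitely many $\lambda\in\kbar$ the tuple obtained from $A$ by replacing $A_1$ with $A_1-\lambda$ also lies in $U$. For these $\lambda$ the matrix $Y_A-\lambda$ is not invertible. It remains to apply Lemma~\ref{scalars}(a) and Proposition~\ref{obstruction}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intervals}]
Combine Proposition~\ref{prop:int}, Lemma~\ref{scalars}(b) and Proposition~\ref{obstruction}(a).
\end{proof}

\begin{Remark}
By Lemma~\ref{descent} a matrix with infinite spectrum keeps this property when the group is enlarged. So in Theorems~\ref{spheres} and~\ref{intervals} it suffices that some finitely generated subgroup of $G$ has a Schreier graph of the required kind.
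\end{Remark}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:GS}]
An infinite group with $(T)$ is non-amenable. Every Golod-Shafarevich group, and more generally every group of positive weighted deficiency, has an infinite quotient with $(T)$ (see \cite{Er} and \cite[Theorem~1.3]{EJ2}). Hence it is non-amenable as well, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irr}]
By Theorem~\ref{main} there is an irreducible $KG$-module on which $G$ acts non-trivially. The elements of $G$ act on it unipotently, so by Kolchin's theorem it cannot be finite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Let $k$ be the prime field of $K$. In each of the three cases we have found a transcendental matrix over $kG$. Its powers remain linearly independent over $K$. The last assertion follows from Amitsur's theorem \cite{Am} that matrix algebras over an algebraic algebra over an uncountable field are algebraic.
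\end{proof}

\subsection{Possible counterexamples}
We end by recording what is left of Question~\ref{kap}. The argument for residual finiteness below is Lichtman's \cite{Li}.

\begin{Proposition}\label{reduction}
Suppose that Question~\ref{kap} has a negative answer. Then for some prime $p$ there is a finitely generated just-infinite $p$-group $G$ such that $\Fp G$ is local. Any such $G$ is residually finite and amenable, and none of its finitely generated subgroups has an infinite Schreier graph with bounded spheres.
\end{Proposition}
\begin{proof}
Let $KG_0$ be local, where $G_0$ is not locally finite. By \cite[Theorem~1]{Re} the field $K$ has characteristic $p>0$ and $G_0$ is a $p$-group. A group algebra is local precisely when all elements of nonzero augmentation are invertible. So by Lemma~\ref{descent} the ring $\Fp H$ is local for every subgroup $H$ of $G_0$, and locality also passes to quotients of $H$. Choose $H$ infinite and finitely generated, and let $G$ be a just-infinite quotient of $H$, which exists by Zorn's lemma.

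Now let $G$ be any group as in the statement, and let $N$ be a subgroup of finite index. The ring $\Fp N$ is local, and its radical $\omega(\Fp N)$ is nonzero and finitely generated as a left ideal. By Nakayama's lemma
$$N/[N,N]N^p\cong\omega(\Fp N)/\omega(\Fp N)^2\ne0.$$
Hence $G$ has subgroups of arbitrarily large finite index. Being just-infinite, it is residually finite. The other assertions follow from Theorems~\ref{main} and~\ref{spheres}.
\end{proof}

\end{document}
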